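\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}
\newtheorem*{thm*}{Theorem}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\C{\mathbb C}\def\Z{\mathbb Z}\def\Q{\mathbb Q}
\def\TR{{\rm TR}}\def\Tr{{\rm Tr}}\def\tr{{\rm tr}\,}\def\res{{\rm res}}
\def\Op{{\rm Op}}\def\CS{{\rm CS}}\def\re{{\rm Re}\,}
\def\fpint{{\rm fp}\!\int}\def\Pp{\mathcal P}\def\Bb{\mathcal B}
\def\dbar{d{\hskip-1pt\bar{}}\hskip1pt}
\def\a{\alpha}\def\s{\sigma}\def\dd{\partial}

\begin{document}

\title[A Laurent expansion along H\"ormander vector fields]
{A Laurent expansion for regularized traces along H\"ormander vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
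We compute every Laurent coefficient of the canonical trace of a holomorphic family of pseudodifferential operators built from weighted real analytic vector fields, with no constant rank assumption. In dimension $n$ a family with non-constant affine order and no logarithms has poles of order at most $n+1$. This order occurs, and meromorphy can fail for smooth vector fields. The expansion of Paycha and Scott is the case of coordinate vector fields.
\end{abstract}

\maketitle

\section*{Introduction}

Let $M$ be a closed manifold of dimension $n$ and $E\to M$ a smooth vector bundle. If $z\mapsto A(z)$ is a holomorphic family of classical pseudodifferential operators on $E$ of order $qz+b$, $q\ne0$, then its canonical trace $\TR(A(z))$ is meromorphic with simple poles, whose residues are given by the residue trace \cite{Gu,Wo,KV}. Paycha and Scott \cite{PS} found the whole Laurent series. The coefficient of $(z-z_0)^k$ is
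\begin{equation}\label{PS}
\frac{\TR(A^{(k)}(z_0))}{k!}-\frac{\res_0(A^{(k+1)}(z_0))}{q\,(k+1)!}.
\end{equation}
Here $A^{(k)}=\dd_z^kA$, the functional $\TR$ is computed by finite-part integration of local symbols, and $\res_0$ integrates the logarithm-free component of degree $-n$ over the cosphere bundle. Terms with a negative number of derivatives are omitted, here and below.

We extend this formula to singular filtrations. Let $X_1,\dots,X_d$ be vector fields which span every tangent space and carry positive integer weights. The main example is the list of brackets of a H\"ormander system, weighted by length. We consider operators locally of the form
\[
Af(x)=\int k(x,v)\,f\big(\exp(\textstyle\sum v_iX_i)\,x\big)\,dv ,
\]
where the Fourier transform of $k$ in $v$ is polyhomogeneous for the weights. For a H\"ormander system these are, up to transposition, the operators of Androulidakis, Mohsen and Yuncken \cite{AMY}. The span of the fields of weight at most $j$ may change dimension from point to point, as in the Grushin and Martinet structures. We assume only that the linear relations among the $X_i(x)$ depend analytically on $x$; this is condition (A) of Definition \ref{chart}. It holds for real analytic fields, and for all smooth fields when $d=n$. Symbols need only be smooth in $x$.

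For operators of low order the trace turns out to be the integral over $T^*M$ of a symbol evaluated at the Hamiltonians of the $X_i$. The integrand is not a classical symbol. We show that it nevertheless has a finite-part integral, which defines $\TR$, and that the single residue in \eqref{PS} is replaced by $n+1$ residues $\res_0,\dots,\res_n$.

\begin{thm*}
Assume {\rm (A)}, and let $A(z)$ be a holomorphic family of such operators of order $\a(z)=qz+b$, $q\neq0$. Then $\TR(A(z))$ is a meromorphic function which depends only on the operators $A(z)$, and which equals $\Tr(A(z))$ when $\re\a(z)$ is sufficiently negative. Its poles have order at most $n+1$ and lie where $\a(z)$ belongs to a fixed discrete set of rational numbers. The coefficient of $(z-z_0)^k$ is
\begin{equation}\label{main}
\frac{\TR(A^{(k)}(z_0))}{k!}+\sum_{l=0}^{n}\frac{(-1)^{l+1}\,l!}{q^{l+1}\,(k+l+1)!}\,\res_l\big(A^{(k+l+1)}(z_0)\big).
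\end{equation}
For every $n$ a pole of order $n+1$ occurs. Without {\rm (A)} the trace may have no meromorphic continuation.
\end{thm*}

For coordinate vector fields of weight one, $\res_l=0$ for $l\geq1$ and \eqref{main} is \eqref{PS}. As in \cite{PS}, the individual terms depend on choices and their sum does not. Theorem \ref{laurent} is more general: it allows several parameters, logarithmic symbols and any holomorphic order function.

The Paycha--Scott expansion was extended to Fourier integral operators, logarithmic amplitudes and non-constant order functions by Hartung and Scott \cite{HS}. Traces of holomorphic families and their residues have been studied on Heisenberg manifolds by Ponge \cite{Po} and on Carnot manifolds by Dave and Haller \cite{DH}; see also \cite{CY,Mo1}. McDonald \cite{Mc} has carried Lesch's logarithmic calculus \cite{Le} over to Carnot manifolds, obtaining poles of order at most $m+1$ in log degree $m$. In all this work on filtered manifolds the filtration has constant rank. To our knowledge, the canonical trace and its Laurent expansion are new for singular filtrations.

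Section 2 applies the theorem to the sub-Laplacian $\Delta$ of an analytic H\"ormander system.

\begin{thm*}
For every operator $A$ of the associated calculus, in particular for every differential operator, $\Tr(A\Delta^{-z})$ extends meromorphically to $\C$. Its poles have order at most $n+1$, and all its Laurent coefficients are given by \eqref{zeta}. The functional $\TR$ vanishes on commutators of order $\a\notin\Q$, and the highest non-zero residue is a trace.
\end{thm*}

When $A$ is multiplication by a function, the continuation and the bound on the poles already follow from the heat trace expansion of Colin de Verdi\`ere, Hillairet and Tr\'elat \cite[Theorem II.2]{CHT}. That is the closest earlier result in the singular case. Our proof does not use it.

Several of the tools are borrowed. Meromorphic continuation by resolution of singularities is due to Atiyah \cite{At} and to Bernstein and Gelfand \cite{BG}. The function $\Lambda$ below is a version of the Nagel--Stein--Wainger polynomial \cite{NSW}, and resolution was applied to integrals of its reciprocal by Chen, Chen and Li \cite{CCL}. Limits of dilated subspaces in a Grassmannian underlie the Helffer--Nourrigat cone \cite{AMY} and Mohsen's tangent groupoid \cite{Mo2}. Other sources are named where they are used.

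\section{Finite-part integrals and canonical traces for weighted vector fields}

\subsection{Weighted symbols}

Fix positive integers $w_1,\dots,w_d$. On $V=\R^d$, identified with its dual, put
\[
\delta_tv=(t^{w_1}v_1,\dots,t^{w_d}v_d),\qquad Q=\textstyle\sum w_i,\qquad w={\rm diag}(w_i).
\]
Let $S$ be the Euclidean unit sphere. Each $\xi\ne0$ is uniquely $\delta_r\omega$ with $r>0$ and $\omega\in S$, and we write $|\xi|=r$. Let $[\xi]$ be a smooth positive function equal to $|\xi|$ for $|\xi|\ge1$. Let $\overline V$ be the compactification of $V$ with coordinates $(1/r,\omega)$ at infinity. Fix an open set $U\subset\R^n$ and a compact set $K\subset U$.

\begin{defn}
The class $\CS^{\a,m}$ of symbols of order $\a\in\C$ and log degree $m$ consists of the functions
\[
\s=\sum_{i=0}^m\s^{[i]}\log^i[\xi],\qquad \s^{[i]}=[\xi]^\a F_i(x,\xi),
\]
where the $F_i$ are smooth matrix valued functions on $U\times\overline V$ supported in $K\times\overline V$. A family $\s(z)$, with $z$ in a domain $W\subset\C^p$, is holomorphic if $\a(z)$ is holomorphic and the $F_i(z)$ are holomorphic in the $C^\infty$ topology.
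\end{defn}

Taylor expansion at infinity gives
\begin{equation}\label{components}
\s(x,\delta_r\omega)\sim\sum_{j\ge0}\sum_{i=0}^m r^{\a-j}\log^ir\ \s_{j,i}(x,\omega).
\end{equation}
For $m=0$ the definition is equivalent to the existence of such an expansion with the usual symbol estimates on the remainders. For families these estimates are understood to be locally uniform in $z$, and we read the definition in \cite{PS} in the same way. The derivative $\dd_z^\kappa\s(z)$ lies in $\CS^{\a(z),m+|\kappa|}$.

The \emph{kernel} of $\s$ is the distribution $k$ with $\s(x,\xi)=\langle k(x,v),e^{iv\cdot\xi}\rangle$.

\begin{lem}\label{mult}
The kernel $k$ is smooth for $v\ne0$ and rapidly decreasing at infinity. It is $C^N$ if $\re\a<-Q-N\max w_i$. If $b(x,v)$ is smooth and compactly supported in $v$, then $bk$ is the kernel of a symbol in $\CS^{\a,m}$, and this operation preserves holomorphic families. If $b=1$ near $v=0$, the symbol changes by a rapidly decreasing function.
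\end{lem}

\begin{proof}
The symbol of $v^\beta k$ is $(-i\dd_\xi)^\beta\s$, of order $\a-\sum w_i\beta_i$. Together with Fourier inversion this gives all the assertions except the third. For the third, let $m=0$ and expand $b$ in $v$ to order $N$. Up to rapidly decreasing symbols, the Taylor terms give classical symbols of orders $\a-j$ with $j\in\Z_{\geq0}$. The remainder is a sum of convolutions of Schwartz functions with the $\dd_\xi^\beta\s$, $|\beta|=N$. By Peetre's inequality it satisfies the symbol estimates of order $\re\a-N$, locally uniformly in $z$. The case $m>0$ follows by differentiating $[\xi]^\lambda\s^{[i]}$ in $\lambda$ at $0$.
\end{proof}

\subsection{Operators and their traces}

\begin{defn}\label{chart}
A weighted chart is a coordinate patch $U\subset M$ over which $E$ is trivialized, together with smooth vector fields $X_1,\dots,X_d$ of weights $w_1,\dots,w_d$ spanning $T_xM$ at each $x\in U$. Let $X(x)$ be the $n\times d$ matrix with columns $X_i(x)$. Condition {\rm (A)} is that
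\[
X(x)=C(x)H(x),\quad\text{with $C$ smooth and invertible and $H$ real analytic.}
\]
\end{defn}

If the fields are analytic take $C=I$, and if $d=n$ take $H=I$. Condition (A) is assumed everywhere except in Proposition \ref{sharp}(3).

Put $X_v=\sum v_iX_i$, $\Phi(x,v)=\exp(X_v)x$ and
\[
h(x,\eta)=X(x)^T\eta=\big(\langle\eta,X_1(x)\rangle,\dots,\langle\eta,X_d(x)\rangle\big).
\]
A flow preserves its generator, so $\frac{d}{ds}\Phi(x,sv)=D_x\Phi(x,sv)X_v(x)$. Hence
\begin{equation}\label{fixed}
\Phi(x,v)-x=G(x,v)X(x)v,\qquad G(x,v)=\int_0^1D_x\Phi(x,sv)\,ds .
\end{equation}
Choose a ball $B$ about $0\in V$ so small that, for $x$ near $K$, the map $\Phi(x,\cdot):B\to U$ is a submersion and $J=\det G$ is positive. Then $\Phi(x,v)=x$ exactly when $X(x)v=0$. This is a form of Yorke's lower bound for periods \cite{Yo}.

Call $\s$ \emph{proper} if its kernel is supported in a compact subset of $K\times B$, fixed in the case of a family. For such $\s$ set
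\[
\Op(\s)f(x)=\big\langle k(x,v),\,J(x,v)f(\Phi(x,v))\big\rangle .
\]
By Lemma \ref{mult}, the factor $J$ does not change the class of operators obtained. Any symbol becomes proper when its kernel is multiplied by a cut-off function $\chi(v)$; we call this \emph{truncation}.

\begin{lem}\label{trace}
If $\re\a$ is sufficiently negative, then $\Op(\s)$ is of trace class and
\[
\Tr\,\Op(\s)=\int_U\int_{\R^n}\tr\s(x,h(x,\eta))\,\dbar\eta\,dx,\qquad\dbar\eta=(2\pi)^{-n}d\eta .
\]
\end{lem}

\begin{proof}
The Schwartz kernel is the push-forward of $Jk$ by the submersion $\Phi(x,\cdot)$. It is therefore $C^N$ with $N$ large, and the trace is its integral over the diagonal. By \eqref{fixed} its value at $(x,x)$ is
\[
\int k(x,v)J(x,v)\,\delta\big(G(x,v)X(x)v\big)\,dv=\int k(x,v)\,\delta\big(X(x)v\big)\,dv .
\]
This is the value at $0$ of the push-forward of $k(x,\cdot)$ by $X(x)$. The Fourier transform of that push-forward is $\eta\mapsto\s(x,X(x)^T\eta)$.
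\end{proof}

\begin{defn}
A presentation of order $\a$ and log degree $m$ of an operator $A$ on $C^\infty(M,E)$ is a finite sum
\begin{equation}\label{pres}
A=\sum_\iota\Op_\iota(\s_\iota)+R,
\end{equation}
where each $\s_\iota\in\CS^{\a,m}$ is a proper symbol in a weighted chart and $R$ has a smooth Schwartz kernel. A family $A(z)$ is holomorphic of order $\a(z)$ if, locally in $z$, it has presentations in which the $\s_\iota(z)$ and the kernel of $R(z)$ are holomorphic.
\end{defn}

Derivatives $\dd_z^\kappa A(z)$ are always given the differentiated presentation.

\subsection{Finite-part integrals, residues and the canonical trace}

For $t>0$ consider the $n$-plane $L(x,t)=\delta_tX(x)^T\R^n\subset V$, and put
\[
\Lambda(x,t)^2=\det\big(X(x)\delta_t^2X(x)^T\big)=\sum_It^{2w(I)}\det X_I(x)^2 .
\]
Here $I$ runs over the $n$-element subsets of $\{1,\dots,d\}$, the matrix $X_I$ consists of the corresponding columns, and $w(I)=\sum_{i\in I}w_i$. For $\psi\in C^\infty(U\times S)$ supported in $K\times S$ define
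\begin{equation}\label{nu}
\nu_r(\psi)=(2\pi)^{-n}\int_U\frac{1}{\Lambda(x,1/r)}\int_{S\cap L(x,1/r)}\psi(x,\omega)\,\langle w\omega,\omega\rangle\,d\omega\,dx ,
\end{equation}
where $d\omega$ is the Euclidean measure on the unit sphere of $L$. Since $\Lambda(x,t)\ge ct^Q$ on $K\times(0,1]$,
\begin{equation}\label{crude}
|\nu_r(\psi)|\le Cr^Q\sup|\psi|,\qquad r\ge1 .
\end{equation}
These measures give polar coordinates on phase space:
\begin{equation}\label{polar}
\iint_{1\le|h(x,\eta)|\le R}g(x,h(x,\eta))\,\dbar\eta\,dx=\int_1^R\nu_r\big(g(x,\delta_r\omega)\big)\frac{dr}{r}.
\end{equation}
To see this, apply the coarea formula to $\log|h(x,\cdot)|$. On the level $|h|=r$ use the variable $\zeta=\delta_{1/r}h(x,\eta)\in L(x,1/r)$, for which $d\zeta=\Lambda\,d\eta$. The gradient of $\log|\zeta|$ at $\omega\in S\cap L$ is $\omega/\langle w\omega,\omega\rangle$, which lies in $L$. This gives the weight in \eqref{nu}.

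\begin{prop}\label{expansion}
There are an integer $N_*\geq1$ and continuous linear forms $\mu_{\gamma,l}$, indexed by $\gamma\in N_*^{-1}\Z$ with $\gamma\le Q$ and by $0\le l\le n$, with the following property. For each $N$ there are $C$ and $N'$ such that
\[
\Big|\nu_r(\psi)-\sum_{\gamma\ge-N}\sum_{l=0}^n\mu_{\gamma,l}(\psi)\,r^\gamma\log^lr\Big|\le Cr^{-N}\|\psi\|_{C^{N'}},\qquad r\ge1 .
\]
\end{prop}

The proof is in Appendix B. Set $\mu_{\gamma,l}=0$ for all other $\gamma\in\C$, and let
\[
\Pp=\{\,j-\gamma:\ j\in\Z_{\ge0},\ \mu_{\gamma,l}\ne0\text{ for some }l\,\}\subset N_*^{-1}\Z\cap[-Q,\infty).
\]
By \eqref{components}, \eqref{crude} and Proposition \ref{expansion}, as $r\to\infty$,
\begin{equation}\label{theta}
\nu_r\big(\tr\s(x,\delta_r\omega)\big)\sim\sum_{j,i,\gamma,l}\mu_{\gamma,l}(\tr\s_{j,i})\,r^{\a-j+\gamma}\log^{i+l}r .
\end{equation}
So by \eqref{polar} the integral of $\tr\s(x,h)$ over $|h|\le R$ has an asymptotic expansion in the functions $R^\beta\log^\ell R$. We write LIM for its constant term.

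\begin{defn}
The finite-part integral and the residues of $\s\in\CS^{\a,m}$ are
\begin{align*}
\fpint\s&=\mathop{\rm LIM}_{R\to\infty}\iint_{|h(x,\eta)|\le R}\tr\s(x,h(x,\eta))\,\dbar\eta\,dx,\\
\res_l(\s)&=\sum_{j\ge0}\mu_{j-\a,\,l}(\tr\s_{j,0}),\qquad 0\le l\le n .
\end{align*}
For a presentation \eqref{pres} put
\[
\TR(A)=\sum_\iota\fpint\s_\iota+\Tr(R),\qquad \res_l(A)=\sum_\iota\res_l(\s_\iota),
\]
and let $\Pp$ be the union of the sets $\Pp$ of the charts used.
\end{defn}

The sum defining $\res_l$ is finite, and it vanishes unless $\a\in\Pp$. By Lemma \ref{trace}, $\TR(A)=\Tr(A)$ when $\re\a$ is sufficiently negative.

\begin{prop}\label{invariance}
If $\a\notin\Q$, then $\TR(A)$ depends only on the operator $A$. It does not depend on the charts, vector fields, weights or symbols used to present $A$.
\end{prop}

This needs proof, because for $d>n$ the operator does not determine even the leading term of its symbol. Appendix A expresses $\TR(A)$ through the Schwartz kernel of $A$.

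\subsection{The Laurent expansion}

\begin{thm}\label{laurent}
{\rm (1)} Let $\s(z)\in\CS^{\a(z),m}$, $z\in W\subset\C^p$, be a holomorphic family. Let $z_0\in W$ and $\a_0=\a(z_0)$. For $z$ near $z_0$ with $\a(z)\ne\a_0$,
\begin{equation}\label{L}
\fpint\s(z)=\sum_{\kappa}\frac{(z-z_0)^\kappa}{\kappa!}\,\fpint\dd^\kappa\s(z_0)
+\sum_{\ell=0}^{n+m}\frac{(-1)^{\ell+1}\,\ell!\ \rho_\ell(z)}{(\a(z)-\a_0)^{\ell+1}},
\end{equation}
where $\kappa$ runs over multi-indices and
\begin{equation}\label{rho}
\rho_\ell(z)=\sum_{i+l=\ell}\ \sum_\kappa\frac{(z-z_0)^\kappa}{\kappa!}\,\res_l\big(\dd^\kappa\s^{[i]}(z_0)\big).
\end{equation}
All the power series converge near $z_0$. If $\a_0\notin\Pp$, the second sum in \eqref{L} is absent and the formula holds for all $z$ near $z_0$.

{\rm (2)} Let $A(z)$ be a holomorphic family of operators of log degree $m$ and non-constant order $\a(z)$. Then $\TR(A(z))$ defines a meromorphic function on $W$ which depends only on the operators $A(z)$. It is holomorphic off $\a^{-1}(\Pp)$. Near any $z_0$ it is given by \eqref{L}, with $\fpint\dd^\kappa\s(z_0)$ replaced by $\TR(\dd^\kappa A(z_0))$ and with \eqref{rho} summed over the charts.
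\end{thm}

\begin{proof}
Restrict $z$ so that $|\a(z)-\a_0|$ is less than $1/2$ and less than the modulus of every non-zero element of $\a_0+N_*^{-1}\Z$. The remainder estimates behind \eqref{theta} are locally uniform in $z$. Hence
\begin{equation}\label{split}
\nu_r\big(\tr\s(z)(x,\delta_r\omega)\big)=\sum_{\beta,\ell}c_{\beta,\ell}(z)\,r^{\beta+\a(z)-\a_0}\log^\ell r+\varepsilon(z,r).
\end{equation}
The sum is finite and runs over $\beta\in\a_0+N_*^{-1}\Z$ with $\re\beta\ge-2$ and over $\ell\le n+m$. The error $\varepsilon$ is holomorphic in $z$ and uniformly $O(r^{-1})$. The coefficient $c_{\beta,\ell}(z)$ is the sum of the holomorphic functions $\mu_{\gamma,l}(\tr\s_{j,i}(z))$ over $\a_0-j+\gamma=\beta$ and $i+l=\ell$.

Put $f_\ell(\beta)={\rm LIM}\int_1^Rr^{\beta-1}\log^\ell r\,dr$. Then
\[
f_\ell(0)=0,\qquad f_\ell(\beta)=\frac{(-1)^{\ell+1}\ell!}{\beta^{\ell+1}}\quad\text{and}\quad f_\ell'(\beta)=f_{\ell+1}(\beta)\quad\text{for }\beta\ne0 .
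\]
By \eqref{polar},
\[
\fpint\s(z)=I(z)+\sum_\ell c_{0,\ell}(z)\,f_\ell(\a(z)-\a_0),
\]
where
\begin{multline*}
I(z)=\iint_{|h|\le1}\tr\s(z)(x,h)\,\dbar\eta\,dx+\int_1^\infty\varepsilon(z,r)\frac{dr}r\\
+\sum_{\beta\ne0}\sum_\ell c_{\beta,\ell}(z)\,f_\ell(\beta+\a(z)-\a_0)
\end{multline*}
is holomorphic near $z_0$.

Apply $\dd_z^\kappa$ to \eqref{split} at $z_0$. The left side becomes $\nu_r(\tr\dd^\kappa\s(z_0))$. On the right, the error remains $O(r^{-1})$ by Cauchy's estimates. The terms with $\beta=0$ become a polynomial in $\log r$, whose finite-part integral is zero. For $\beta\ne0$, differentiation commutes with the finite-part integral because $f_\ell'=f_{\ell+1}$. Therefore
\[
\dd^\kappa I(z_0)=\fpint\dd^\kappa\s(z_0),
\]
and the first sum in \eqref{L} is the Taylor series of $I$.

Each derivative falling on $r^{\a(z)}$ produces a factor $\log r$. So the $j$-th logarithm-free component of $\dd^\kappa\s^{[i]}(z_0)$ is $\dd^\kappa\s_{j,i}(z_0)$. It follows that \eqref{rho} is the Taylor series of $c_{0,\ell}$, which vanishes if $\a_0\notin\Pp$. This proves (1).

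For (2), sum over the charts and add the holomorphic function $\Tr R(z)$. By Proposition \ref{invariance}, the meromorphic functions obtained from two presentations agree on the dense set where $\a(z)\notin\Q$. They therefore coincide, and the local functions patch together.
\end{proof}

\begin{cor}\label{onevar}
Let $p=1$ and $m=0$. Suppose that $\a(z)-\a_0$ vanishes to order $s$ at $z_0$, and write $(\a(z)-\a_0)^{-l-1}=\sum_ib_{l,i}(z-z_0)^i$. Then $\TR(A(z))$ has a pole of order at most $s(n+1)$ at $z_0$, and the coefficient of $(z-z_0)^k$ is
\[
\frac{\TR(A^{(k)}(z_0))}{k!}+\sum_{l=0}^n(-1)^{l+1}l!\sum_{j\ge0}\frac{b_{l,k-j}}{j!}\,\res_l\big(A^{(j)}(z_0)\big).
\]
For $\a(z)=qz+b$ this is \eqref{main}.
\end{cor}

\begin{proof}
Multiply out the series in \eqref{L}. In the affine case the only non-zero $b_{l,i}$ are $b_{l,-l-1}=q^{-l-1}$.
\end{proof}

\begin{rk}{\rm
Applied to $fA(z)$ with $f\in C^\infty(M)$, each coefficient defines a distribution on $M$ which is independent of the presentation. For $X_i=\dd/\dd x_i$ and $w_i=1$ one has $J=1$, $h=\eta$ and $\nu_r(\psi)=(2\pi)^{-n}r^n\iint\psi\,d\omega\,dx$. Thus $\Pp=\Z\cap[-n,\infty)$ and only $\res_0$ survives. The distributions are then the global densities of \cite{PS}, and the case $s=1$ of Corollary \ref{onevar} is the main theorem there.}
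\end{rk}

\subsection{Sharpness}

On $M=(\R/2\pi\Z)^n$ take translation charts and a partition of unity $\phi_\iota$. Let $A(z)$ be presented by the truncations of $\phi_\iota(x)[\xi]^z$.

\begin{prop}\label{sharp}
Give the coordinate fields $\dd_i$ weight $2$, and add the following fields of weight $1$.
\begin{enumerate}
\item For $\sin x_i\,\dd_i$, $1\le i\le n$, the function $\TR(A(z))$ has a pole of order $n+1$ at $z=-n$.
\item For $n=1$ and $\sin^kx\,\dd$ with $k\ge2$, it has a pole at $z=-2+1/k$.
\item For $n=1$ and the smooth field $e^{-1/|\sin x|}\dd$, the function $\Tr(A(z))$ has no meromorphic continuation to $\C$.
\end{enumerate}
\end{prop}

\begin{proof}
Lemma \ref{trace} and \eqref{polar} do not use (A). They show that, up to an entire function, $\Tr(A(z))$ equals $T(z)=\int_2^\infty r^{z-1}\nu_r(1)\,dr$, where $\nu_r(1)=\sum_\iota\nu_r(\phi_\iota)$. By \eqref{nu}, $\nu_r(1)\asymp\int_M\Lambda(x,1/r)^{-1}dx$. If the added fields are $g(x_i)\dd_i$, then
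\[
\Lambda(x,t)=\prod_it\,\big(g(x_i)^2+t^2\big)^{1/2}.
\]

In case (1) this gives $\nu_r(1)\asymp r^n\log^nr$, so $T(z)\asymp|z+n|^{-n-1}$ as $z$ increases to $-n$. In case (2) it gives $\nu_r(1)\asymp r^{2-1/k}$, so $T(z)$ is unbounded as $z$ increases to $-2+1/k$.

In case (3), the sets $\{g\le t\}$ and $\{g\le\sqrt t\}$ both have measure $\asymp1/\log(1/t)$. Hence $\nu_r(1)\asymp r^2/\log r$. So $T$ is holomorphic for $\re z<-2$, and $T(z)\asymp\log(1/|z+2|)$ as $z$ increases to $-2$. No meromorphic function grows at this rate.
\end{proof}

All three systems define filtrations in the sense of \cite{AMY}. The use of flat coefficients in (3) is suggested by the exotic Weyl laws of \cite{CHT}.

\section{Application to the sub-Laplacian}

Let $M$ be real analytic, and let $Y_1,\dots,Y_{d_1}$ be analytic vector fields whose brackets of length at most $N_0$ span every tangent space. Operators in this section are scalar.

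Let $V$ be the free nilpotent Lie algebra of step $N_0$ on $d_1$ generators, with group law $u*v$. Choose a basis $\epsilon_1,\dots,\epsilon_d$ of iterated brackets, starting with the generators. Let $X_i$ be the corresponding bracket of the $Y$'s, and let $w_i$ be its length. Then $\Phi$ is defined on $M\times V$.

Let $\Psi^\a$ consist of the operators $\Op[k]+R$, where $R$ is smoothing,
\[
\Op[k]f(x)=\langle k(x,v),f(\Phi(x,v))\rangle,
\]
and $k$ is the kernel of a symbol on $M\times V$ of order $\a$ and log degree $0$, supported near $v=0$. This support may be shrunk at will by changing $R$. Fix finitely many analytic charts and a partition of unity $\phi_\iota$. The kernels $\phi_\iota k/J_\iota$ then give a presentation satisfying (A).

\subsection{Products}

We need the composition theorem of \cite{AMY} with holomorphic parameters, so we include a proof. The first lemma is a version of Goodman's form \cite{Go} of the Rothschild--Stein lifting \cite{RS}.

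\begin{lem}\label{law}
There is a smooth map $\Xi(x,u,v)\in V$, defined for small $u$ and $v$, such that
\[
\Phi(\Phi(x,u),v)=\Phi(x,\Xi(x,u,v)),\qquad\Xi(x,u,0)=u,\qquad\Xi(x,0,v)=v .
\]
Moreover $\Xi_t(x,u,v)=\delta_{1/t}\Xi(x,\delta_tu,\delta_tv)$ extends smoothly to $t=0$, with $\Xi_0=u*v$.
\end{lem}

\begin{proof}
The Taylor series in $(u,v)$ of $f(\Phi(\Phi(x,u),v))$ and of $f(\Phi(x,u*v))$ are $(e^{X_u}e^{X_v}f)(x)$ and $(e^{X_{u*v}}f)(x)$. By the Campbell--Hausdorff formula they differ only in monomials of weighted degree greater than $N_0$.

For small $v$ and for $y$ near $x$, the implicit function theorem gives a unique small $v'\in(\ker X(x))^\perp$ with $\Phi(x,v+v')=y$. Put $\Sigma(x,v,y)=v+v'$ and
\[
\Xi(x,u,v)=\Sigma\big(x,u*v,\Phi(\Phi(x,u),v)\big).
\]
Since $\Sigma(x,v,\Phi(x,v))=v$, the three identities hold, and $\Xi-u*v$ vanishes to weighted order greater than $N_0$. As every $w_i\le N_0$, the last assertion follows.
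\end{proof}

\begin{prop}\label{product}
If $A(z)$ and $A'(z)$ are holomorphic families in $\Psi^{\a(z)}$ and $\Psi^{\a'(z)}$, then $A(z)A'(z)$ is a holomorphic family in $\Psi^{\a(z)+\a'(z)}$.
\end{prop}

\begin{proof}
We use the description of polyhomogeneity due to Debord and Skandalis \cite{DS} and to van Erp and Yuncken \cite{vEY}. Let $D=\sum w_iv_i\dd_{v_i}$. On smooth families $\mathbf k(x,t)$, $t\in[0,1]$, of distributions on $V$ with fixed compact support, define $Z$ by
\[
\langle Z\mathbf k,\varphi\rangle=t\dd_t\langle\mathbf k,\varphi\rangle+\langle\mathbf k,D\varphi\rangle .
\]
On symbols $Z$ acts as $t\dd_t+\sum w_i\xi_i\dd_{\xi_i}$.

\emph{Step 1: a kernel $k$ of order $\a$ equals $\mathbf k(\cdot,1)$ for some $\mathbf k$ with $(Z-\a)\mathbf k$ smooth.} Let $\s$ be the symbol of $k$. Let $\theta(t,\xi)$ be smooth, zero near $(0,0)$, and equal to $1$ if $t\ge1/2$ or $|\xi|\ge1$. The function $\theta\,t^\a\s(x,\delta_{1/t}\xi)$ is a symbol in $\xi$, smooth up to $t=0$, and $Z-\a$ maps it to a compactly supported function. Let $\mathbf k$ be its kernel multiplied by a cut-off function equal to $1$ near $0$ and on the support of $k$.

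\emph{Step 2: if $(Z-\a)\mathbf k$ is smooth, then $\mathbf k(\cdot,1)$ has order $\a$ and log degree $0$.} Let $\boldsymbol\s$ be the Fourier transform of $\mathbf k$. Then $g=(Z-\a)\boldsymbol\s$ is smooth in $(x,t)$ with values in the Schwartz space. Integration along $s\mapsto(st,\delta_s\omega)$ gives
\[
t^\a\boldsymbol\s(x,1,\delta_{1/t}\omega)=\boldsymbol\s(x,t,\omega)+\int_1^{1/t}s^{-\a-1}g(x,st,\delta_s\omega)\,ds .
\]
The right side is smooth up to $t=0$, because $g$ decreases rapidly.

\emph{Step 3.} Let $\mathbf k$ and $\mathbf k'$ be given by Step 1, with small supports. Define
\[
\langle(\mathbf k\#\mathbf k')(x,t),\varphi\rangle=\Big\langle\mathbf k(x,t;u),\big\langle\mathbf k'(\Phi(x,\delta_tu),t;v),\varphi(\Xi_t(x,u,v))\big\rangle\Big\rangle .
\]
At $t=1$ this is a kernel $k\#k'$ with $\Op[k\#k']=\Op[k]\Op[k']$. The vector field $t\dd_t-D_u-D_v$ annihilates $\Phi(x,\delta_tu)$ and sends $\varphi\circ\Xi_t$ to $-(D\varphi)\circ\Xi_t$. Therefore $Z$ is a derivation for $\#$, and
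\[
(Z-\a-\a')(\mathbf k\#\mathbf k')=\big((Z-\a)\mathbf k\big)\#\mathbf k'+\mathbf k\#\big((Z-\a')\mathbf k'\big).
\]
Each product on the right has one smooth factor. For small $u$ and $v$, both $\dd_u\Xi_t$ and $\dd_v\Xi_t$ are invertible, uniformly in $t$. So we may take $\Xi_t$ as a new variable in place of the variable of the smooth factor. The product becomes an oscillatory integral in the other variable, with smooth parameters, and is therefore smooth. Step 2 now applies.

Products with a smoothing operator are smoothing. For $\Op[k]R$ this is clear, and for $R\,\Op[k]$ one changes variable by the diffeomorphism $x\mapsto\Phi(x,v)$. Every formula above depends holomorphically on $z$.
\end{proof}

Smooth functions lie in $\Psi^0$, and $Y_i=\Op[-\dd_{v_i}\delta]$ lies in $\Psi^1$. By the bracket condition, every differential operator therefore lies in some $\Psi^a$.

\subsection{Complex powers}

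Let $\Delta=\sum Y_i^*Y_i$, with adjoints taken for a smooth positive density. By H\"ormander's subelliptic estimate \cite{Ho}, $\Delta$ is essentially self-adjoint with discrete spectrum, and the seminorms $\|\Delta^jf\|_{L^2}$ define the topology of $C^\infty(M)$. Let $\Pi$ be the projection onto $\ker\Delta$. We take $\Delta^{-z}$ and $\log\Delta$ to be zero on $\ker\Delta$. As in \cite{DH}, we reach the complex powers through the heat operator.

\begin{prop}\label{powers}
The family $\Delta^{-z}$, $z\in\C$, is holomorphic in $\Psi^{-2z}$.
\end{prop}

\begin{proof}
The vector field $\dd_s\Xi(x,v,s\epsilon_i)|_{s=0}$ on a neighbourhood of $0\in V$ is related to $Y_i$ by $\Phi(x,\cdot)$. So $\Delta$ lifts to a differential operator in $v$, smooth in $x$. Let $T$ be the transpose of this lift with respect to $dv$.

By Lemma \ref{law}, the operator $\tau^2T$, written in the variable $\delta_{1/\tau}v$, is smooth up to $\tau=0$. Write its Taylor series as $\sum\tau^jT_j$. Each $T_j$ has polynomial coefficients and raises weighted degree by $j-2$. The operator $T_0$ is the left-invariant sub-Laplacian of $(V,*)$. Its heat kernel $e_0(t)$ is a Schwartz function of integral one \cite[Chapter 1]{FS}.

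For $j\ge1$ define inductively
\[
g_j=-\sum_{i=1}^jT_ie_{j-i},\qquad e_j(t)=\int_0^tg_j(s)*e_0(t-s)\,ds .
\]
We claim that $e_j(t,x,v)=t^{(j-Q)/2}e_j(1,x,\delta_{t^{-1/2}}v)$, with $e_j(1)$ Schwartz in $v$ and smooth in $x$. By induction, $s^{1-j/2}g_j(s)$ is an $L^1$-normalized dilate of a Schwartz function. So is $e_0(1-s)$. For each $s\in(0,1)$, one of these two factors is bounded in the Schwartz space, while all moments of the absolute value of the other are bounded. Their convolution is therefore bounded in the Schwartz space. Since $s^{j/2-1}$ is integrable, $e_j(1)$ is Schwartz, and the scaling law follows by a change of variables. Also $(\dd_t+T_0)e_j=g_j$ for $t>0$.

By Borel's lemma choose $\mathsf e(\tau,x,v)$, smooth in $(\tau,x)\in[0,1]\times M$ and Schwartz in $v$, with Taylor series $\sum\tau^je_j(1)$. Put
\[
e(t,x,v)=t^{-Q/2}\,\mathsf e(\sqrt t,x,\delta_{t^{-1/2}}v),\qquad K_t=\Op[\chi e(t)].
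\]
The $\tau$-derivatives of the rescaled coefficients of $T$ grow at most polynomially in $\delta_{1/\tau}v$. Hence the equations for the $e_j$ give $(\dd_t+T)(\chi e)=O(t^\infty)$ in $C^\infty$. Thus $R_t=\dd_tK_t+K_t\Delta$ has a smooth Schwartz kernel which is $O(t^\infty)$, and $K_t\to I$ as $t\to0$. It follows that
\[
K_t-e^{-t\Delta}=\int_0^tR_s\,e^{-(t-s)\Delta}\,ds .
\]
The heat semigroup is equicontinuous on $C^\infty(M)$, so this difference is also $O(t^\infty)$ as a smooth kernel.

For $\re z>0$ we have $\Delta^{-z}=\Gamma(z)^{-1}\int_0^\infty t^{z-1}(e^{-t\Delta}-\Pi)\,dt$. Up to a holomorphic smoothing family, this is $\Op[\chi k_z]$ with $k_z=\Gamma(z)^{-1}\int_0^1t^{z-1}e(t)\,dt$. The symbol of $k_z$ at $\delta_r\omega$ is
\[
\frac{2\,r^{-2z}}{\Gamma(z)}\int_0^ru^{2z-1}\,\widehat{\mathsf e}(u/r,x,\delta_u\omega)\,du ,
\]
where $\widehat{\mathsf e}$ is the symbol of $\mathsf e$. The integral is holomorphic in $z$ and smooth in $(1/r,x,\omega)$ up to $1/r=0$. This proves the assertion for $\re z>0$. For $\re z>-N$, write $\Delta^{-z}=\Delta^{-z-N}\Delta^N$ and use Proposition \ref{product}.
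\end{proof}

\begin{thm}
For $A\in\Psi^a$, the function $\Tr(A\Delta^{-z})$ extends meromorphically from large $\re z$ to $\C$. Its poles have order at most $n+1$ and lie where $a-2z\in\Pp$. The coefficient of $(z-z_0)^k$ is $(-1)^k$ times
\begin{equation}\label{zeta}
\frac{\TR(A\Delta^{-z_0}\log^k\Delta)}{k!}+\sum_{l=0}^n\frac{(-1)^{l+1}\,l!}{2^{l+1}(k+l+1)!}\,\res_l\big(A\Delta^{-z_0}\log^{k+l+1}\Delta\big).
\end{equation}
Here $A\Delta^{-z}\log^j\Delta=(-\dd_z)^j(A\Delta^{-z})$ carries the differentiated presentation.
\end{thm}

\begin{proof}
By Propositions \ref{product} and \ref{powers}, the family $A\Delta^{-z}$ is holomorphic of order $a-2z$. Apply Theorem \ref{laurent}(2) and \eqref{main} with $q=-2$.
\end{proof}

For example, define $-\log\det\Delta$ to be the coefficient of $z$ in the Laurent series of $\Tr(\Delta^{-z})$ at $0$. Then
\[
\log\det\Delta=\TR(\log\Delta)+\sum_{l=0}^n\frac{(-1)^{l+1}\,\res_l(\log^{l+2}\Delta)}{2^{l+1}(l+1)(l+2)} .
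\]

\subsection{Commutators}

Let $l_*$ be the largest $l$ for which some $\mu_{\gamma,l}$ is non-zero in one of the fixed charts. Part (2) below follows the pattern found by Connes and Moscovici \cite{CM} for zeta functions with multiple poles.

\begin{cor}
Let $A\in\Psi^a$ and $A'\in\Psi^{a'}$.
\begin{enumerate}
\item If $a+a'\notin\Q$, then $\TR([A,A'])=0$.
\item The number $\res_{l_*}(A)$ depends only on the operator $A$. This functional is not identically zero, and $\res_{l_*}([A,A'])=0$.
\end{enumerate}
\end{cor}

\begin{proof}
Let $k_z$ be the truncated kernel of $[\xi]^z$, and let $P(z)=\Op[k_z]$. Then $k_0=\delta$, and $k\#\delta=k$ for every $k$. By \eqref{main}, the coefficient of $z^{-l_*-1}$ in $\TR(AP(z))$ is $(-1)^{l_*+1}l_*!\,\res_{l_*}(A)$, for any presentation of $A$ in the fixed charts. By Theorem \ref{laurent}(2) it depends only on $A$. It is non-zero for a symbol of order $-\gamma$ whose only component is a function $\psi$ with $\mu_{\gamma,l_*}(\psi)\ne0$.

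The family $[AP(z),A'P(z)]$ has trace zero when $\re z$ is very negative, so its canonical trace vanishes identically. The value at $z=0$ gives (1). The coefficient of $z^{-l_*-1}$ gives the last assertion of (2).
\end{proof}

\section*{Appendix A: Proof of Proposition \ref{invariance}}

Both appendices use Hironaka's theorem \cite{Hi} in the following form; see \cite{BM}.

\begin{thm*}[Principalization]
Let $g,f_1,\dots,f_N$ be real analytic functions on a real analytic manifold, with $g\sum f_i^2$ not identically zero on any component. Every compact set has a neighbourhood $\mathcal U$ and a proper analytic map $\pi:\mathcal Y\to\mathcal U$ which is a diffeomorphism outside nowhere dense analytic subsets and has the following property. Each point of $\mathcal Y$ is the centre of coordinates $y$ in which
\[
g\circ\pi=y^{\mathbf a}\cdot{\rm unit},\qquad f_i\circ\pi=y^{\mathbf b}u_i,\qquad\det D\pi=y^{\mathbf c}\cdot{\rm unit},
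\]
where $\mathbf a,\mathbf b,\mathbf c$ are multi-indices and the $u_i$ are analytic with no common zero.
\end{thm*}

Fix a smooth Riemannian metric on $M$. Let $\varrho(x,y)$ equal the distance near the diagonal and be smooth and positive off it. Let $p(x,y):E_x\to E_y$ be smooth with $p(x,x)=I$. For large $\re s$ put
\[
\Bb_A(s)=\int_M\tr\Big[A\big(\varrho(x,\cdot)^sp(x,\cdot)\big)(x)\Big]\,d{\rm vol}(x).
\]
This is a Riesz integral of the kind used by Brylinski \cite{Br}, and it depends only on the operator $A$. We prove that for $\a\notin\Q$ it continues meromorphically to $\re s>-n-1$, with
\[
\mathop{\rm Res}_{s=-n}\Bb_A(s)={\rm vol}(S^{n-1})\,\TR(A).\tag{A.1}
\]

If $A$ has a $C^1$ Schwartz kernel, geodesic polar coordinates give the continuation. There is at most a simple pole, at $s=-n$, and its residue is ${\rm vol}(S^{n-1})$ times the integral of the trace of the kernel over the diagonal. This settles the smoothing term of \eqref{pres}, and we may assume $A=\Op(\s)$.

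Let $\s_0\in\CS^{\a,0}$. For $\re z<1$ let $\s(z)$ be the truncation of $[\xi]^z\s_0$. Put $\lambda=\a+z$ and $\Bb(s,z)=\Bb_{\Op(\s(z))}(s)$.

\emph{The kernel.} Choose $\theta\in C_c^\infty(0,\infty)$ with $\int\theta(t)\,dt/t=1$. Let $f_j$ be the kernel of the product of $\theta(|\xi|)$ with the homogeneous component of degree $\lambda-j$ of $[\xi]^z\s_0$. It is Schwartz in $v$ and entire in $z$. For a fixed large $N$, the kernel of $[\xi]^z\s_0$ differs by a holomorphic family of $C^1$ functions from
\[
\sum_{j<N}\int_0^1t^{j-\lambda-Q}f_j(x,\delta_{1/t}v)\frac{dt}t .
\]
At $v=\delta_\rho\omega\ne0$, the $j$-th term equals
\[
\rho^{j-\lambda-Q}\int_0^\infty u^{\lambda+Q-j}f_j(x,\delta_u\omega)\frac{du}u-\int_0^1u^{\lambda+Q-j}f_j(x,\delta_uv)\frac{du}u .
\]
The two integrals are defined for $\lambda\notin\Z$ by continuation in the exponent. They are smooth in $(x,\omega)$ and in $(x,v)$ respectively.

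For large $\re s$, the test function $\varrho(x,\Phi(x,v))^s$ vanishes to high order at $v=0$, so only the restriction of the kernel to $v\ne0$ contributes. Thus $\Bb(s,z)$ is the sum of the function $\Bb$ of a family with $C^1$ Schwartz kernels and of finitely many integrals
\[
\int_U\int_S\int_0^\infty\rho^{j-\lambda-1}\,\varrho\big(x,\Phi(x,\delta_\rho\omega)\big)^s\,g_j(z,x,\rho,\omega)\,d\rho\,d\omega\,dx .\tag{A.2}
\]
Each $g_j$ is smooth and compactly supported on $U\times[0,\infty)\times S$. The $g_j$ and the $C^1$ kernels are holomorphic in $z$ for $\lambda\notin\Z$.

\emph{Continuation.} By Taylor's formula, \eqref{fixed} and (A),
\[
\varrho(x,\Phi(x,v))^2=\big\langle b(x,v)H(x)v,\,H(x)v\big\rangle
\]
with $b$ smooth and positive definite. Apply principalization on $U\times\R\times S$ to $g=\rho$ and to the components of $H(x)\delta_\rho\omega$. In the resulting coordinates, $\varrho$ is $|y^{\mathbf b}|$ times a smooth positive function. After a partition of unity and reflections, (A.2) becomes a finite sum of integrals over an orthant,
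\[
\int_{y>0}y^{(j-\lambda-1)\mathbf a+s\mathbf b+\mathbf c}\,\varphi(y,s,z)\,dy,
\]
with $\varphi$ smooth and compactly supported in $y$ and holomorphic in $(s,z)$. Integration by parts continues these integrals meromorphically. Their poles lie on the lines
\[
(j-\lambda-1)a_i+sb_i+c_i\in\{-1,-2,\dots\}.
\]

Let $N_1$ be a common multiple of $N_*$ and of all the non-zero $a_i$ that occur. The set
\[
\Omega=\{z:\ \re z<1,\ \a+z\notin N_1^{-1}\Z\}
\]
is open and connected, and it contains $0$. For $z\in\Omega$ the function $\Bb(\cdot,z)$ is meromorphic on $\re s>-n-1$. A polar line through $(-n,z)$ must have $a_i=0$, so it is the line $s=-n$. Hence the Laurent coefficients of $\Bb(\cdot,z)$ at $s=-n$ are holomorphic on $\Omega$. By Theorem \ref{laurent}(1), so is $\fpint\s(z)$.

When $\re z$ is very negative, the $C^1$ case and Lemma \ref{trace} give
\[
\mathop{\rm Res}_{s=-n}\Bb(s,z)={\rm vol}(S^{n-1})\,\fpint\s(z).
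\]
This identity therefore holds on all of $\Omega$. Differentiating it $i$ times at $z=0$, and using Theorem \ref{laurent}(1) again, gives (A.1) for the truncation of $\s_0\log^i[\xi]$. A proper symbol is unchanged by truncation if $\chi=1$ on the support of its kernel, so it is a finite sum of symbols of this form. This proves (A.1), and with it the proposition. \qed

\section*{Appendix B: Proof of Proposition \ref{expansion}}

Put $f_I(x,t)=t^{w(I)}\det H_I(x)$. These analytic functions on $U\times\R$ have no common zero with $t\ne0$. For $t>0$ they are the Pl\"ucker coordinates of $L(x,t)$, and
\[
\Lambda=|\det C|\,\Big(\sum_If_I^2\Big)^{1/2}.
\]
For an $n$-plane $L\subset V$ set
\[
\mathcal R\psi(x,L)=(2\pi)^{-n}\int_{S\cap L}\psi(x,\omega)\,\langle w\omega,\omega\rangle\,d\omega .
\]
Local orthonormal frames of $L$ show that $\mathcal R$ maps $C^\infty(U\times S)$ continuously to $C^\infty(U\times{\rm Gr}(n,d))$.

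Let $\theta$ be smooth, equal to $1$ on $[-1,1]$ and supported in $(-2,2)$. By \eqref{nu}, the measure $\theta(t)\nu_{1/t}(\psi)\,dt$ on $t>0$ is the push-forward to the $t$-axis of
\[
\theta(t)\,\Lambda(x,t)^{-1}\,\mathcal R\psi(x,L(x,t))\,dx\,dt .
\]
Apply principalization near $K\times[-2,2]$ to $g=t$ and the $f_I$. The resolved manifold has dimension $n+1$. In each of its charts, the functions $u_I=y^{-\mathbf b}f_I\circ\pi$ have no common zero. They are therefore the Pl\"ucker coordinates of a smooth extension of $L\circ\pi$, and $\Lambda\circ\pi$ is $|y^{\mathbf b}|$ times a smooth positive function.

Split the measure by a finite partition of unity, with compact supports in these charts. Charts with $\mathbf a=0$ contribute nothing for small $t$. In the others, absorb the unit into a coordinate with $a_i>0$, so that $t\circ\pi=\pm y^{\mathbf a}$. Splitting into orthants, we are left with finitely many measures on $t>0$ whose Mellin transforms are
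\[
\mathcal M(s)=\int_{y>0}y^{(s-1)\mathbf a-\mathbf b+\mathbf c}\,\varphi(y)\,dy .
\]
Here $\varphi$ is smooth, compactly supported and independent of $s$, and it depends linearly and continuously on $\psi$.

If $a_i=0$, then $t\ne0$ at a generic point of $\{y_i=0\}$, and so $b_i=0$. Such variables cause no divergence. Integrating by parts $k$ times in each variable with $a_i>0$ produces the denominator
\[
\prod_{a_i>0}\ \prod_{j=1}^k\big((s-1)a_i-b_i+c_i+j\big).
\]
Let $N_*$ be a common multiple of all the non-zero $a_i$. Then $\mathcal M$ is meromorphic on $\C$ with poles in $N_*^{-1}\Z$. Each of the $n+1$ variables contributes at most one vanishing factor at a given point, so the poles have order at most $n+1$. In every vertical strip $\mathcal M$ decreases faster than any power of $|{\rm Im}\,s|$, with bounds given by $C^{N'}$ norms of $\psi$.

Mellin inversion shows that each of these measures has a continuous density. For small $t$ the densities add up to the continuous function $\nu_{1/t}(\psi)$. Move the line of integration to the left of $\re s=-N$. A pole at $s=\gamma$ contributes $t^{-\gamma}$ times a polynomial in $\log t$ of degree at most $n$, and the remaining integral is $O(t^N\|\psi\|_{C^{N'}})$. With $r=1/t$ this is the required expansion for large $r$. The bound \eqref{crude} covers bounded $r$, and it shows that the coefficients with $\gamma>Q$ vanish. \qed

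\end{document}
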